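# Non-Abelian Symmetry in Generalized Hong-Ou-Mandel Interference and the Limit of Passive Metrology

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Fourier interferometer followed by photon counting measures the cyclic symmetry of any optical state, and collects all the Fisher information produced by breaking that symmetry. We extend this result to every finite group $G$ of mode transformations. An interferometer adapted to a randomly drawn abelian subgroup collects at least a fraction $1-\varepsilon(G)$ of the symmetry-breaking information, for all symmetric probes and all generators. Here $\varepsilon(G)$ is the value of a finite linear program. We prove that no passive setup blind to the internal state of the photons can guarantee more, even with extra vacuum modes, feed-forward, and full knowledge of the probe and the generator. The optimal fraction equals one exactly for abelian groups, and its infimum over all groups is $1/2$. For full permutation symmetry of $n\ge3$ modes and linear-optical evolutions it is exactly $1-1/n$, reached by two Fourier interferometers acting on a random split of the modes.

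---

Two identical photons meeting on a balanced beam splitter (BS) never leave through different ports. This Hong-Ou-Mandel (HOM) effect [1] converts a symmetry of the input into a selection rule on photon counts. A process that breaks the symmetry is then seen against a dark background, which makes the effect useful for source characterization and precision measurement [2].

Larger interferometers obey similar selection rules [3–5]. Descamps, Keller and Milman [6] showed that a discrete Fourier transform (DFT) interferometer measures the projector onto cyclically symmetric states, for any photon number and internal state. They also derived the resulting Fisher information (FI). A related probability law appears in Ref. [7], and Ref. [8] extends it to any mode transformation of finite order. Few-photon applications are developed in Ref. [9].

Many probes, starting with $n$ identical photons, have a larger, non-abelian symmetry. For one photon per mode, Fourier interference provides benchmarks and witnesses of indistinguishability [10,11]. Robbio *et al.* [12] estimate the fully symmetric weight of such states, with optimal scaling of the sample number, by diagonalizing a uniformly random permutation in each run. Outside optics, subgroup tests and random relabelling have been studied as substitutes for the permutation test [13,14], and random local stabilizer measurements are standard in state verification [15,16]. To our knowledge, the best performance of passive optics for a given non-abelian group has not been determined.

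This Letter determines it for every finite group. We first recall the cyclic case and extend it by randomizing over abelian subgroups. We then prove our central result, that this construction is optimal among all passive receivers, and finally evaluate the optimum for permutation symmetry. Complete proofs are in the Supplemental Material (SM).

The operator $\hat a_j^\dagger(s)$ creates a photon in spatial mode $j\in\{0,\dots,n-1\}$ and internal mode $s$. The internal space, for instance that of frequency, is infinite dimensional. An $n\times n$ unitary $g$ defines the mode transformation $\hat g:\hat a_j^\dagger(s)\mapsto\sum_k g_{kj}\hat a_k^\dagger(s)$. A probe $|\psi\rangle$ evolves into $e^{i\kappa\hat H}|\psi\rangle$, and its quantum Fisher information is $\mathcal Q=4\Delta\hat H<\infty$, where $\Delta$ denotes the variance. We write $\mathcal F(\kappa)$ for the FI of a measurement and $\mathcal F$ for its limit as $\kappa\to0$.

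A *passive receiver* is a finite sequence of steps. Each step adds vacuum modes, applies an interferometer to the spatial modes, and counts or discards the photons in some ports without resolving $s$. Each step may depend on earlier counts and on a random variable with finitely many values.

Let $\hat P$ shift the modes cyclically, and let $m_k$ be the counts behind a DFT interferometer. The main results of Ref. [6] are

$$
\mathbb P\Big[\sum_k km_k\equiv0 \bmod n\Big]=\frac1n\sum_{l=0}^{n-1}\langle\hat P^l\rangle,\qquad 
\mathcal F=4\Delta\Big(\hat H-\frac1n\sum_{l=0}^{n-1}\hat P^l\hat H\hat P^{-l}\Big),\tag{1}
$$

the second holding when $\hat P|\psi\rangle=|\psi\rangle$.

Now let $G\subset U(n)$ be any finite group, and call a probe symmetric if $\hat g|\psi\rangle=|\psi\rangle$ for all $g\in G$. Define $\hat\Pi=|G|^{-1}\sum_g\hat g$ and $\bar H=|G|^{-1}\sum_g\hat g\hat H\hat g^\dagger$. For a symmetric probe,

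$$
\mathcal Q=\mathcal Q_G+4\Delta\bar H,\qquad \mathcal Q_G=4\Delta(\hat H-\bar H)=4\big\|(1-\hat\Pi)\hat H|\psi\rangle\big\|^2 .\tag{2}
$$

The symmetry-breaking part $\mathcal Q_G$ is the FI of the ideal measurement $\{\hat\Pi,1-\hat\Pi\}$. It equals $\mathcal Q$ whenever $\bar H$ has no fluctuations, and it can only grow when $G$ is enlarged. Equation (1) says that passive optics reaches $\mathcal Q_G$ for the cyclic group.

For an abelian subgroup $A\subset G$, one interferometer $U_A$ diagonalizes all its elements: $U_AgU_A^\dagger=\mathrm{diag}(\xi_0(g),\dots,\xi_{n-1}(g))$. We count photons behind $\hat U_A$ and *accept* if

$$
\prod_k\xi_k(g)^{m_k}=1\quad\text{for all }g\in A.\tag{3}
$$

In each run we draw $A$ from a distribution $\pi$ and conjugate it by a uniformly random element of $G$.

Let $\lambda$ label the irreducible representations of $G$, with dimensions $d_\lambda$ and isotypic projectors $\hat\Pi_\lambda$. The trivial one is $\lambda=1$. Let $r_\lambda(A)$ be the dimension of the $A$-invariant subspace of $\lambda$ divided by $d_\lambda$, and put $e_\lambda=\sum_A\pi_Ar_\lambda(A)$. Equation (1) then generalizes to

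$$
\mathbb P[\text{accept}]=\langle\hat\Pi\rangle+\sum_{\lambda\ne1}e_\lambda\langle\hat\Pi_\lambda\rangle,\qquad
\mathcal F=4\sum_{\lambda\ne1}(1-e_\lambda)\big\|\hat\Pi_\lambda\hat H|\psi\rangle\big\|^2 .\tag{4}
$$

The first formula holds for every state and the second for every symmetric probe. The best worst-case choice of $\pi$ solves the linear program

$$
\varepsilon(G)=\min_\pi\max_{\lambda\ne1}\sum_A\pi_Ar_\lambda(A),\tag{5}
$$

which depends only on the abstract group. With this choice, a single receiver gives

$$
\mathcal F\ge[1-\varepsilon(G)]\,\mathcal Q_G\tag{6}
$$

for all symmetric probes and all generators. It accepts symmetric states with certainty, and states orthogonal to them with probability at most $\varepsilon(G)$. If $\hat g|\psi\rangle=\theta(g)|\psi\rangle$ for some phase $\theta(g)$, as for antisymmetric probes, Eqs. (4) and (6) hold with $\hat g$ replaced by $\theta(g)^*\hat g$ and with $\theta(g)$ on the right of Eq. (3).

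A general receiver need not be related to any subgroup, and feed-forward lets it choose later interferometers according to earlier counts. Our central result is that neither freedom improves the guarantee.

*Let $G$ be non-abelian and contain $z$ scalar matrices. There are constants $C$ and $b<1$, depending only on the matrices in $G$, with the following property. For every large enough multiple $N$ of $z$, there are a symmetric $N$-photon probe and a generator with $\mathcal Q_G=\mathcal Q>0$ such that every passive receiver obeys, at every $\kappa$,*

$$
\mathcal F(\kappa)\le\big[1-\varepsilon(G)+Cb^N\big]\mathcal Q .\tag{7}
$$

*Moreover, a passive test that accepts all symmetric states with certainty accepts some state orthogonal to them with probability at least $\varepsilon(G)-Cb^N$.*

Combining Eqs. (6) and (7) gives, for symmetric probes with $\mathcal Q_G>0$,

$$
\sup_{\text{receivers}}\ \inf_{\psi,\hat H}\frac{\mathcal F}{\mathcal Q_G}=\inf_{\psi,\hat H}\ \sup_{\text{receivers}}\frac{\mathcal F}{\mathcal Q_G}=1-\varepsilon(G).\tag{8}
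$$

Knowing the probe and the generator therefore does not help in the worst case. The deficit is a limit of passive optics specifically, because the ideal measurement $\{\hat\Pi,1-\hat\Pi\}$ also ignores the internal state and still reaches $\mathcal Q_G$.

The idea of the proof is as follows. A complete detection record projects the spatial state of the photons onto a product vector. The record is sensitive to a group element only if most factors of this vector are close to eigenvectors of that element. For two noncommuting elements, this happens only on records of exponentially small total weight. Each remaining record thus selects an abelian subgroup, and discriminates no better than the interferometer built for that subgroup.

We also prove that

$$
\varepsilon(G)=0\iff G\text{ is abelian},\qquad \sup_G\varepsilon(G)=\tfrac12 .\tag{9}
$$

Perfect efficiency, as in Eq. (1), thus characterizes abelian symmetry. Half of $\mathcal Q_G$ is always accessible, and no larger constant is valid for all groups.

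We now take $G=S_n$, the group of all permutations of $n\ge3$ modes. The following *random-cut* receiver uses only DFT interferometers:

1. Order the modes at random and draw $c$ uniformly from $\{0,\dots,n-1\}$.
2. Send the first $c$ modes through one DFT interferometer and the other $n-c$ through a second one.
3. Accept if the modular rule of Eq. (1) holds in each block, modulo the size of that block.

Call $\hat H$ *one-body* if it is a linear combination of the operators $\hat a_j^\dagger(s)\hat a_k(s')$. This covers phases, delays, mode couplings and frequency conversion. *For every $n\ge3$, every symmetric probe and every one-body generator, the random-cut receiver gives*

$$
\mathcal F=\Big(1-\frac1n\Big)\mathcal Q_G .\tag{10}
$$

*No passive receiver does better for a suitable two-photon probe and one-body generator. For $n$ identical photons, one per mode, there is a one-body generator for which all passive receivers have $\mathcal F\le[1-(n-2)/(n^2-2)]\mathcal Q_G$.* Even for this standard probe, Eq. (10) is therefore optimal up to $O(n^{-2})$.

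For arbitrary generators the answer depends on parity:

$$
\varepsilon(S_n)\ge\varepsilon_n=\begin{cases}1/n,&n\text{ odd},\\ 1/(n-1),&n\text{ even},\end{cases}\tag{11}
$$

*with equality for $n=3$, for $n=4$ and for all sufficiently large $n$.* Two DFT blocks again suffice to reach this value.

To illustrate these results, take $\hat H=i\sum_{j,s}\hat a_j^\dagger(s)\hat a_{j+1}(s)+\text{h.c.}$, with $j$ taken modulo $n$, and $n$ identical photons, one per mode. This generator commutes with $\hat P$, so Eq. (1) gives $\mathcal F=0$. Its average over $S_n$ vanishes, so Eq. (10) gives $\mathcal F=(1-1/n)\mathcal Q$.

Randomly relabelling a single DFT is not optimal either. It has $e_\lambda=1$ on the sign representation for odd $n$, and $e_\lambda=(n-2)/[n(n-3)]>\varepsilon_n$ on the partition $(n-2,2)$ for even $n$. The uniform permutations of Ref. [12], used in Eq. (4), give $e_\lambda\simeq(\ln n)/n$ on the standard representation. For $n=3$, our optimal receiver is a tritter with probability $1/3$ and a BS on a random pair of modes otherwise. It gives $\mathbb P[\text{accept}]=\frac13+\frac23\langle\hat\Pi\rangle$ for every input.

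We now state the limits of these results. Like Eq. (1), the formula for $\mathcal F$ in Eq. (4) assumes exact symmetry, no loss and $\kappa\to0$. The upper bounds include lossy receivers. They exclude auxiliary light, nonlinear elements, resolution of the internal state and joint processing of several probes. Equation (8) concerns the worst case, so particular probes and generators can do better, and the generator used in Eq. (7) is a many-body operator. We have not proved equality in Eq. (11) for intermediate $n$.

In conclusion, the link between symmetry and precision in HOM interferometry extends to every finite group, with an optimal efficiency fixed by its abelian subgroups. Randomized interferometers without feed-forward reach this efficiency. Continuous groups and lossy probes are natural next cases.

---

# Supplemental Material

## A. Acceptance probability and FI of the random interferometer

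In this section we prove Eqs. (2), (4) and (6).

▶ For a symmetric probe, $\bar H|\psi\rangle=\hat\Pi\hat H|\psi\rangle$. Hence $(\hat H-\bar H)|\psi\rangle=(1-\hat\Pi)\hat H|\psi\rangle$, which is orthogonal to both $|\psi\rangle$ and $\bar H|\psi\rangle$. This gives Eq. (2).

▶ For $g\in A$, the operator $\hat U_A\hat g\hat U_A^\dagger$ multiplies a state with counts $m_k$ by $\prod_k\xi_k(g)^{m_k}$, whatever its internal state. The average of this character over $A$ is $1$ if Eq. (3) holds and $0$ otherwise. Acceptance is therefore described by the projector $|A|^{-1}\sum_{g\in A}\hat g$.

After averaging over conjugates of $A$, Schur's lemma makes this operator a scalar on each irreducible representation. Taking the trace shows that the scalar is $r_\lambda(A)$. The acceptance operator is thus $\hat\Omega=\hat\Pi+\sum_{\lambda\neq1}e_\lambda\hat\Pi_\lambda$, which is the first part of Eq. (4).

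▶ Consider an outcome with effect $\hat B^2$, where $\hat B\geq0$ and $\hat B|\psi\rangle=0$. With $|\psi_\kappa\rangle=e^{i\kappa\hat H}|\psi\rangle$ and $K=\|\hat B\hat H|\psi\rangle\|^2$, its probability $p$ obeys

$$
p=\kappa^2K+o(\kappa^2),\qquad p'=2\,\mathrm{Re}\langle\psi_\kappa|\hat B^2i\hat H|\psi_\kappa\rangle=2\kappa K+o(\kappa).
$$

Therefore

$$
\lim_{\kappa\to0}p'^2/p=4K .\tag{S1}
$$

This also holds for $K=0$, because $p'^2/p\le4\|\hat B\hat H|\psi_\kappa\rangle\|^2$ by the Cauchy-Schwarz inequality.

Take $\hat B^2=1-\hat\Omega$. The FI of the binary outcome is $p'^2/[p(1-p)]$, so Eq. (S1) gives the second part of Eq. (4). Equation (6) follows from $e_\lambda\le\varepsilon(G)$.

## B. General properties of $\varepsilon(G)$

Here we prove Eq. (9). Write $\varepsilon=\varepsilon(G)$, and let $\chi_\lambda$ be the character of $\lambda$. Linear programming duality gives

$$
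\varepsilon=\max_q\min_A\sum_{\lambda\ne1}q_\lambda r_\lambda(A),\tag{S2}
$$

where $q$ ranges over probability distributions on the nontrivial irreducible representations.

▶ If $G$ is abelian, $A=G$ gives $\varepsilon=0$. Otherwise take $q_\lambda=d_\lambda^2/(|G|-1)$. Counting $A$-invariant vectors in the regular representation gives $\sum_{\lambda\ne1}d_\lambda^2r_\lambda(A)=|G|/|A|-1\ge1$. Hence $\varepsilon>0$.

▶ For the upper bound, we sample a uniform element $g$, as done for $S_n$ in Ref. [12], and let it generate $A$. The fraction of eigenvalues of $g$ equal to one satisfies $r_\lambda(A)\le\frac12[1+\mathrm{Re}\,\chi_\lambda(g)/d_\lambda]$. A nontrivial irreducible character has mean zero, so $\varepsilon\le1/2$.

▶ For sharpness, consider pairs $(x,u)\in\mathbb F_2^m\times\mathbb F_2^{m(m-1)/2}$ with the product

$$
(x,u)(y,w)=\big(x+y,\ u+w+(x_iy_j)_{i<j}\big).
$$

They form a group, which can be realized by permutations of modes through its regular representation. Two elements commute exactly when $x$ and $y$ are linearly dependent. An abelian subgroup therefore contains at most one nonzero value of $x$.

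Among the $2^m-1$ nontrivial characters $(-1)^{v\cdot x}$, at least $2^{m-1}-1$ are then trivial on that subgroup. The uniform distribution on these $2^m-1$ characters gives $\varepsilon\ge(2^{m-1}-1)/(2^m-1)$, which tends to $1/2$.

## C. Passive receivers in first quantization

An $N$-photon state is a permutation-invariant vector of $(\mathbb C^n)^{\otimes N}\otimes\mathcal K^{\otimes N}$, where $\mathcal K$ is the internal space. The operator $\hat g$ acts as $g^{\otimes N}$ on the first factor. We show that every passive receiver is a coarse-graining of a measurement on this factor of the form

$$
\sum_xc_x|v_x\rangle\langle v_x|=1,\qquad |v_x\rangle=|v_{x,1}\rangle\otimes\dots\otimes|v_{x,N}\rangle,\tag{S3}
$$

with finitely many $x$, weights $c_x>0$ and unit vectors $|v_{x,i}\rangle$.

Fix a complete record, including the random choices and the photon numbers in discarded ports. Along this record all settings are fixed. Counted ports are never reused, so all counts can be postponed to the end. The record then corresponds to one pattern of counts behind one isometry $W:\mathbb C^n\to\mathbb C^M$.

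Up to the probability of the random choices, its effect is

$$
\sum_{(k_1,\dots,k_N)}\ \bigotimes_{i=1}^NW^\dagger|k_i\rangle\langle k_i|W,
$$

where the sum runs over the port sequences with that pattern. Each nonzero term is proportional to a product projector.

The same receiver can be applied to $N$ labelled particles in any state. Its effects therefore sum to the identity on all of $(\mathbb C^n)^{\otimes N}$. Separating the terms gives Eq. (S3). Coarse-graining cannot increase the FI or the total variation distance, so it suffices to bound such measurements.

## D. Optimality among passive receivers

This section proves Eq. (7) and the accompanying statement on tests. Let $G$ be non-abelian, let $Z$ be its subgroup of scalar matrices, and let $N$ be a multiple of $z=|Z|$. Define

$$
\gamma=1-\min_{gh\ne hg}\frac{\mathrm{tr}\big([g,h]^\dagger[g,h]\big)}{16n}<1,\qquad \zeta=\max_{g\notin Z}\frac{|\mathrm{tr}\,g|}{n}<1 .
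$$

Set $\delta=|G|\zeta^N$ and take $N$ large enough that $\delta<1$.

▶ **Two spatial states.** An optimal $q$ in Eq. (S2) can be chosen to be supported on representations that are trivial on $Z$. Indeed, $AZ$ is abelian, $r_\lambda(A)\ge r_\lambda(AZ)$, and $r_\lambda(AZ)=0$ if $\lambda$ is nontrivial on $Z$. Removing those $\lambda$ thus leaves the sum at least $\varepsilon>0$ for every $A$, and renormalizing cannot lower it.

With this $q$, put $f(g)=\sum_\lambda q_\lambda\chi_\lambda(g)^*/d_\lambda$ and

$$
R_1=\frac1{zn^N}\sum_gg^{\otimes N},\qquad R_2=\frac1{zn^N}\sum_gf(g)\,g^{\otimes N}.
$$

These are positive multiples of $\hat\Pi$ and of $\sum_\lambda q_\lambda\hat\Pi_\lambda/d_\lambda^2$, so they are positive with orthogonal supports.

For $g\in Z$ we have $g^{\otimes N}=1$ and $f(g)=1$, while $|f|\le1$ everywhere. The traces $t_j=\mathrm{tr}R_j$ therefore satisfy $|t_j-1|\le\delta$. We set $\sigma_j=R_j/t_j$.

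▶ **Each record selects an abelian subgroup.** Fix a measurement (S3). The numbers $w_x=c_x/n^N$ form a probability distribution. Define $\varphi_x(g)=\langle v_x|g^{\otimes N}|v_x\rangle$.

For a unit vector $|v\rangle\in\mathbb C^n$, write $\langle g\rangle=\langle v|g|v\rangle$ and

$$
u_g^2=\|(g-\langle g\rangle)|v\rangle\|^2=1-|\langle g\rangle|^2 .
$$

Since $[g,h]=[g-\langle g\rangle,h-\langle h\rangle]$, we have $\|[g,h]|v\rangle\|\le2(u_g+u_h)$. It follows that

$$
|\langle g\rangle\langle h\rangle|\le1-\frac{u_g^2+u_h^2}{2}\le\langle v|M|v\rangle,\qquad M=1-\frac{[g,h]^\dagger[g,h]}{16}.
$$

We multiply this inequality over the $N$ factors of $|v_x\rangle$ and use completeness. For noncommuting $g$ and $h$, this gives

$$
\sum_xw_x|\varphi_x(g)\varphi_x(h)|\le\frac{\mathrm{tr}\,M^{\otimes N}}{n^N}\le\gamma^N .
$$

Let $\tau_x$ be the maximum of $|\varphi_x(g)\varphi_x(h)|^{1/2}$ over noncommuting pairs. There are fewer than $|G|^2$ pairs, so the Cauchy-Schwarz inequality yields

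$$
\sum_xw_x\tau_x\le|G|\gamma^{N/2}.\tag{S4}
$$

By the definition of $\tau_x$, the elements with $|\varphi_x(g)|>\tau_x$ commute pairwise. They generate an abelian subgroup $A_x$, and $|\varphi_x|\le\tau_x$ outside $A_x$.

▶ **Comparison of the two distributions.** For every character $\xi$ of $A_x$,

$$
\sum_{g\in A_x}\xi(g)^*\varphi_x(g)\ge0,
$$

because this sum is $|A_x|$ times the expectation value of a projector.

On $A_x$, the function $f$ is a nonnegative combination of the $\xi^*$. The coefficient of the trivial character is $\sum_\lambda q_\lambda r_\lambda(A_x)\ge\varepsilon$. Hence $f-\varepsilon$ is also a nonnegative combination, and $\sum_{g\in A_x}[f(g)-\varepsilon]\varphi_x(g)\ge0$. Each term outside $A_x$ has modulus at most $2\tau_x$.

Writing $p_j(x)=c_x\langle v_x|\sigma_j|v_x\rangle$, we obtain

$$
t_2p_2(x)-\varepsilon t_1p_1(x)=\frac{w_x}{z}\sum_{g\in G}[f(g)-\varepsilon]\varphi_x(g)\ge-2|G|w_x\tau_x .
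$$

Both $t_1p_1(x)$ and $t_2p_2(x)$ are therefore at least $\varepsilon t_1p_1(x)-2|G|w_x\tau_x$. We sum over $x$ and use Eq. (S4) together with $|t_j-1|\le\delta$:

$$
\sum_x\min\{p_1(x),p_2(x)\}\ge\frac{\varepsilon(1-\delta)-2|G|^2\gamma^{N/2}}{1+\delta}\ge\varepsilon-\eta_N,\tag{S5}
$$

where $\eta_N=2|G|\zeta^N+2|G|^2\gamma^{N/2}$. This has the announced form $\eta_N\le Cb^N$.

▶ **Probe and generator.** Using $n$ orthogonal internal modes, define

$$
|\psi_j\rangle=\sum_{\vec k\in\{0,\dots,n-1\}^N}\sqrt{\sigma_j}\,|\vec k\rangle\otimes|\vec k\rangle .
$$

Each $\sigma_j$ commutes with permutations of the photons, so these are valid bosonic states. They satisfy $\hat\Pi|\psi_1\rangle=|\psi_1\rangle$ and $\hat\Pi|\psi_2\rangle=0$.

By Eq. (S5), the acceptance probabilities of any passive test on these two states differ by at most $1-\varepsilon+\eta_N$. This proves the statement on tests.

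Now take the probe $|\psi_1\rangle$ and $\hat H=|\psi_1\rangle\langle\psi_2|+|\psi_2\rangle\langle\psi_1|$, so that $\mathcal Q=\mathcal Q_G=4$. The evolved state is $\cos\kappa\,|\psi_1\rangle+i\sin\kappa\,|\psi_2\rangle$. For any spatial effect $E$, the cross term is proportional to $\mathrm{tr}(E\sqrt{\sigma_2}\sqrt{\sigma_1})=0$. The outcome distribution is thus $p_\kappa=p_1\cos^2\kappa+p_2\sin^2\kappa$.

We use the identity

$$
\cos^2\kappa\,\sin^2\kappa\,(p_2-p_1)^2=p_\kappa\,(p_1\sin^2\kappa+p_2\cos^2\kappa)-p_1p_2
$$

and the bound $p_\kappa\le\max\{p_1,p_2\}$. They give

$$
\frac{\mathcal F(\kappa)}4=1-\sum_x\frac{p_1(x)p_2(x)}{p_\kappa(x)}\le1-\sum_x\min\{p_1(x),p_2(x)\}\le1-\varepsilon+\eta_N .
$$

At multiples of $\pi/2$ the FI is defined by its limit, which obeys the same bound. This proves Eq. (7).

## E. Permutation symmetry and one-body generators

Here we prove Eq. (10) and its optimality. Consider the representations $\mathrm{st}=(n-1,1)$, $\alpha=(n-2,2)$ and $\beta=(n-2,1,1)$, of dimensions

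$$
d_{\rm st}=n-1,\qquad d_\alpha=\frac{n(n-3)}2,\qquad d_\beta=\frac{(n-1)(n-2)}2 .
$$

The representation $\alpha$ is absent for $n=3$. The modes carry $1\oplus\mathrm{st}$, the unordered pairs of modes carry $1\oplus\mathrm{st}\oplus\alpha$, and $\Lambda^2\mathbb C^n=\mathrm{st}\oplus\beta$ [21].

▶ **Counting invariants.** Let an abelian subgroup $A$ have $o$ orbits on the modes. On an orbit of size $n_i$ it acts regularly, through a group with $t_i$ involutions. Put $t=\sum_it_i$.

The pairs inside that orbit form $(n_i-1+t_i)/2$ classes under $A$. Of these, $(n_i-1-t_i)/2$ are never reversed by $A$ and so give invariants in $\Lambda^2\mathbb C^n$. The pairs joining different orbits form at least $o(o-1)/2$ classes, none of which is reversed. The dimensions $I_\lambda=d_\lambda r_\lambda(A)$ therefore satisfy

$$
I_{\rm st}=o-1,\qquad I_\alpha\ge\frac{n+t+o^2-4o}2,\qquad I_\beta\ge\frac{n-t+o^2-4o+2}2 .\tag{S6}
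$$

Equality holds when $A$ is the direct product of its actions on the orbits. For a product of disjoint cyclic groups, $t$ is the number of blocks of even size. The values of $e_\lambda$ quoted in the main text for a single DFT and for uniform permutations follow from Eq. (S6), from the parity of an $n$-cycle, and from the mean number $\sum_{l\le n}1/l$ of cycles of a permutation.

▶ **The random cut.** Here $A=C_c\times C_{n-c}$, where $C_c$ is the cyclic group of a block of $c$ modes. We have $o=1$ with probability $1/n$ and $o=2$ otherwise. For either parity of $n$, the mean of $t$ is $1-1/n$.

The means of the three quantities in Eq. (S6) are then $(n-1)/n$, $(n-3)/2$ and $(n-1)(n-2)/(2n)$. Hence $e_{\rm st}=e_\alpha=e_\beta=1/n$.

One-body operators transform as copies of $\mathbb C^n\otimes\mathbb C^n$, which contains only $1$, $\mathrm{st}$, $\alpha$ and $\beta$. For a symmetric probe, $\hat H|\psi\rangle$ lies in these same components. Equation (4) gives Eq. (10).

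▶ **Generators for the upper bounds.** Let all photons of the probe occupy the internal mode $s=0$, with spatial state $\sigma$. Let $T_1,T_2,\dots$ be orthonormal Hermitian $n\times n$ matrices whose averages over $S_n$ vanish. Set

$$
\hat H=\sum_{s\ge1}\sum_{j,k}(T_s)_{jk}\,\hat a_j^\dagger(s)\hat a_k(0)+\text{h.c.}
$$

Then $\bar H=0$ and $\mathcal Q_G=\mathcal Q=4\|\hat H|\psi\rangle\|^2$.

The internal state of $\hat H|\psi\rangle$ records which photon was acted on and by which $T_s$. Its normalized spatial state is thus $\sigma'\propto\sum_{i,s}T_s^{(i)}\sigma T_s^{(i)}$, where $T_s^{(i)}$ acts on photon $i$. It also has no cross terms with $|\psi\rangle$ in any measurement (S3).

Let $p_\sigma$ and $p_{\sigma'}$ be the outcome distributions of $\sigma$ and $\sigma'$. Outcomes with $p_\sigma(x)>0$ have zero derivative at $\kappa=0$, and Eq. (S1) applies to the others. Hence

$$
\mathcal F/\mathcal Q=1-\sum_{x:\,p_\sigma(x)>0}p_{\sigma'}(x).\tag{S7}
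$$

▶ **Two photons.** This step uses the separability bound of Hayashi, Matsumoto and Tsuda [17]. Let $\mathcal W\subset\mathbb C^n$ be the subspace orthogonal to $(1,\dots,1)$, with dimension $d=n-1$ and a real orthonormal basis $|b_l\rangle$. The probe $|\Phi\rangle=d^{-1/2}\sum_l|b_l\rangle|b_l\rangle$ is bosonic and $S_n$-symmetric.

Let the $T_s$ span the traceless Hermitian operators on $\mathcal W$. Their averages vanish by Schur's lemma, and

$$
\sigma'=\frac{P_{\mathcal W\otimes\mathcal W}-|\Phi\rangle\langle\Phi|}{d^2-1},
$$

where $P_{\mathcal W\otimes\mathcal W}$ projects onto $\mathcal W\otimes\mathcal W$. Every product vector obeys $\langle v|P_{\mathcal W\otimes\mathcal W}|v\rangle\ge d\,|\langle v|\Phi\rangle|^2$. Thus $p_{\sigma'}(x)\ge p_\sigma(x)/(d+1)$, and Eq. (S7) gives $\mathcal F\le(1-1/n)\mathcal Q$.

▶ **One photon per mode.** Let $J$ be the matrix of ones. Let the $T_s$ span the Hermitian matrices orthogonal to $1/\sqrt n$ and to $T=(J-1)/\sqrt{n(n-1)}$. Completeness of the full basis gives

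$$
\sum_sT_s^{(1)}\sigma T_s^{(1)}=1\otimes\mathrm{tr}_1\sigma-\frac\sigma n-T^{(1)}\sigma T^{(1)} .
$$

The reduced spatial state of one photon is maximally mixed, so the three terms on the right have traces $n$, $1/n$ and $1/n$.

Product vectors obey $\langle v|1\otimes\mathrm{tr}_1\sigma|v\rangle\ge\langle v|\sigma|v\rangle$. The outcomes with $p_\sigma(x)>0$ therefore carry weight at least $1-2/n$, out of a total $n-2/n$. The same holds for every photon. The sum in Eq. (S7) is thus at least $(n-2)/(n^2-2)$.

## F. Permutation symmetry and arbitrary generators

Finally, we prove Eq. (11).

▶ **Lower bound.** By Eq. (S6), every abelian subgroup satisfies

$$
I_{\rm st}+I_\alpha+I_\beta\ge n-2+(o-1)(o-2)\ge n-2 .
$$

The three dimensions add up to $n(n-2)$. Taking $q_\lambda\propto d_\lambda$ on these representations in Eq. (S2) gives $\varepsilon(S_n)\ge1/n$.

For even $n$, let $\mathrm{sgn}$ be the sign representation. We claim that $I_\alpha+I_{\rm sgn}\ge(n-2)/2$. This follows from Eq. (S6) in each of four cases:

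- If $o\ge4$, then $I_\alpha\ge n/2$.
- If $o=1$ or $o=3$, some orbit has even size. Then $t\ge1$ and $I_\alpha\ge(n-2)/2$.
- If $o=2$ and both orbits are even, then $t\ge2$ and $I_\alpha\ge(n-2)/2$.
- If $o=2$ and both orbits are odd, then $|A|$ is odd. Hence $I_{\rm sgn}=1$, while $I_\alpha\ge(n-4)/2$.

Since $d_\alpha+1=(n-1)(n-2)/2$, Eq. (S2) gives $\varepsilon(S_n)\ge1/(n-1)$.

▶ **The optimal distribution.** We use a group $A$ with probability $1-\varepsilon_n$ and a group $B$ with probability $\varepsilon_n$.

- For odd $n$, take $A=C_{(n-1)/2}\times C_{(n+1)/2}$ and $B=C_n$.
- For even $n$, consider $C_{n/2}\times C_{n/2}$ and $C_{n/2-1}\times C_{n/2+1}$. Take as $A$ the one with even blocks and as $B$ the one with odd blocks.

We must show that $e_\lambda\le\varepsilon_n$ for all $\lambda\ne1$. Only $A$ contains odd permutations, so $e_{\rm sgn}=\varepsilon_n$.

For odd $n$, the law of $(o,t)$ is that of the random cut, so $e_{\rm st}=e_\alpha=e_\beta=1/n$. For even $n$, we have $o=2$ and $t$ has mean $2(n-2)/(n-1)$. Equation (S6) then gives $e_{\rm st}=e_\alpha=1/(n-1)\ge e_\beta$.

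Now let $\mathrm{st}'=\mathrm{st}\otimes\mathrm{sgn}$. A nontrivial character of $A$ occurs at most once in $\mathbb C^n$, so $r_{\rm st'}(A)\le1/(n-1)$. Also $r_{\rm st'}(B)=r_{\rm st}(B)$, which is $0$ for odd $n$ and $1/(n-1)$ for even $n$. Hence $e_{\rm st'}\le\varepsilon_n$.

These cases exhaust the representations for $n=3$ and $n=4$. The remaining partitions $\lambda$ have $h\ge3$ boxes outside the first row and $h'\ge2$ boxes outside the first column. All error terms below are uniform in the partitions.

▶ **One block.** We use two published results.

1. For $a\ge9$, every irreducible representation of $S_a$ other than $1$, $\mathrm{sgn}$, $\mathrm{st}$ and $\mathrm{st}'$ has dimension at least $a(a-3)/2$ [18].
2. If $g\in S_a$ consists of $m$ cycles of length $l$, with $a=lm$, then $|\chi_\mu(g)|\le m!\,l^m(d_\mu/a!)^{1/l}$ [19].

We apply the second to cyclic invariants as in Ref. [20]. Stirling's bounds turn it into $|\chi_\mu(g)|/d_\mu\le e\sqrt a\,d_\mu^{-1+1/l}$.

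Suppose $d_\mu\ge a(a-3)/2$. The group $C_a$ has at most five elements of order $2$, $3$ or $4$, and each has normalized character $O(a^{-1/2})$. The normalized characters of all elements of higher order sum to $O(a^{3/2}d_\mu^{-4/5})=O(a^{-1/10})$.

For $\mu=\mathrm{st}$ or $\mathrm{st}'$, we have $r_\mu(C_a)\le1/(a-1)$, since $\mathbb C^a$ is the regular representation of $C_a$. Altogether,

$$
r_\mu(C_a)\le\frac{1+o(1)}a\qquad\text{whenever }d_\mu>1 .\tag{S8}
$$

▶ **Two blocks.** Let $a+a'=n$ with $|a-a'|\le2$. Restrict $\lambda$ to $S_a\times S_{a'}$, and let $P(\mu,\nu)$ be the fraction of its dimension carried by copies of $\mu\otimes\nu$. Then

$$
r_\lambda(C_a\times C_{a'})=\sum_{\mu,\nu}P(\mu,\nu)\,r_\mu(C_a)\,r_\nu(C_{a'}).\tag{S9}
$$

Terms with $d_\mu,d_\nu>1$ contribute $O(n^{-2})$ by Eq. (S8). By Pieri's rule, each of the four terms with $d_\mu=d_\nu=1$ occurs at most once. These contribute at most $4/d_\lambda=O(n^{-2})$.

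For the other terms we bound $P_a=\sum_\nu P(1,\nu)$. This is the fraction of standard tableaux of shape $\lambda$ with $1,\dots,a$ in the first row. It vanishes unless the first row has length $\lambda_1\ge a$. Let $\bar\lambda$ be $\lambda$ without that row. There are at most $\binom{n-a}hd_{\bar\lambda}$ such tableaux.

Let $k_j$ be the number of boxes of $\bar\lambda$ in column $j$. The hook length formula gives

$$
d_\lambda=\binom nhd_{\bar\lambda}\prod_{j=1}^{\lambda_1}\Big(1+\frac{k_j}{\lambda_1-j+1}\Big)^{-1}.
$$

The $k_j$ are nonincreasing and sum to $h$, while $1/(\lambda_1-j+1)$ increases with $j$. Chebyshev's sum inequality then gives

$$
\sum_j\frac{k_j}{\lambda_1-j+1}\le\frac{h(1+\ln n)}a .
$$

Consequently,

$$
P_a\le\Big[\Big(1-\frac an\Big)e^{(1+\ln n)/a}\Big]^h\le y^h,\qquad y=\tfrac12+o(1).
$$

The same bound holds for the second block. By transposition, the weight of the sign representation on either block is at most $y^{h'}$.

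The sign representation has no invariants under a cycle of even length, and $A$ has at most one odd block. Equations (S8) and (S9) thus give

$$
r_\lambda(A)\le\frac{2+o(1)}n\big(2y^h+y^{h'}\big)+O(n^{-2}).
$$

Since $h+h'\ge n-1$, one of the two powers is $o(1)$. With $h\ge3$ and $h'\ge2$, the bracket is therefore at most $\frac14+o(1)$.

Equations (S8) and (S9) also give $r_\lambda(B)=O(1/n)$. Hence

$$
e_\lambda\le\frac{1/2+o(1)}n<\varepsilon_n
$$

for all sufficiently large $n$, which completes the proof of Eq. (11).
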